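# Mikhalkin's bound for amoeba volumes: strictness and the optimal constant

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $N=2n$ and $\mathbb G=(\mathbb C^*)^N$. Let $V\subset\mathbb G$ be a reduced algebraic variety of pure dimension $n$, with amoeba $\mathcal A=\operatorname{Log}(V)\subset\mathbb R^N$ and complex conjugate $\overline V$. Put $\alpha(V)=\#(V\cap b\overline V)$ for generic $b\in\mathbb G$. The main theorem of Mikhalkin [M] gives
$$\operatorname{Vol}(\mathcal A)\le \tfrac12\pi^{2n}\alpha(V).\tag{1}$$
Call $V$ *extremal* if $\alpha(V)>0$ and equality holds.

**Previous results.** For $n=1$, (1) is due to Passare and Rullgård [PR], and the extremal curves are the translates of simple Harnack curves [MR]. For $n\ge2$, products of Harnack curves reach only $2^{-n}\pi^{2n}\alpha$.

Nisse replaced $\frac12$ by $\frac14$ for real varieties with $n\ge2$ [N1, N2], and studied the real surfaces attaining that bound [N3]. He also proved that extremal varieties with $n\ge 2$ have trivial stabiliser, and that no plane in general position in $(\mathbb C^*)^4$ is extremal [N1]. The existence of extremal varieties for $n\ge2$ is stated as open in [N1].

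**New results.** We improve (1) for all surfaces, with no assumption of smoothness, reality or genericity.

**Theorem 1.** *For every $d$ there is $\eta(d)>0$ such that every surface $V\subset(\mathbb C^*)^4$ whose closure in $\mathbb P^4$ has degree at most $d$ satisfies*
$$\operatorname{Vol}(\mathcal A)\le\big(\tfrac12-\eta(d)\big)\pi^4\alpha(V).$$
*In particular, there are no extremal surfaces.*

Unless another map is named, a *fibre* is a fibre of $\operatorname{Log}|_V$. Let $X\subset V$ be the set of points that are not isolated in their fibre.

**Theorem 2.** *Let $n\ge2$ and $\alpha(V)>0$. If $X$ is not Zariski dense in any irreducible component of $V$, then (1) is strict. This hypothesis holds whenever the closure of $V$ in $\mathbb P^{2n}$ has no point with $n+1$ vanishing coordinates.*

The next theorem determines the optimal constant in every dimension. It shows that $\eta$ cannot be independent of $d$, and that Theorem 2 holds with no smaller constant.

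**Theorem 3.** *Let $n\ge2$ and $a\ge1$ be integers. Among smooth irreducible complete intersections with $\alpha(V)=a$ and $X$ not Zariski dense, the supremum of $\operatorname{Vol}(\mathcal A)$ is $\frac12\pi^{2n}a$. Among the real ones it is $\frac14\pi^{2n}a$.*

Two limitations remain. The constant $\eta(d)$ is not explicit. For $n\ge3$, I do not exclude extremal varieties in which $X$ is Zariski dense.

**Method.** An extremal variety is swept out by real algebraic curves (§5). Stokes' theorem on one half of such a curve forces it to meet $X$ in an infinite set (§6). For surfaces, this produces a surface that is a sum of two curves in infinitely many ways, which we show to be impossible here (§7). A compactness argument then gives the gap $\eta(d)$ (§8).

## 2. Preliminaries

Write $\log z=x+iy$. The map $\operatorname{Log}|_V$ is proper, and it is semialgebraic in the coordinates $e^{x_j}$. Dimensions of semialgebraic sets are real dimensions.

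At a smooth point $z$, let $T_z\subset\mathbb C^N$ be the tangent space of $V$ in the coordinates $\log z$. Since $T_z$ is complex, $dx$ and $dy$ have the same rank and the same absolute Jacobian on it. Call $z$ *regular* if it is smooth and $dx|_{T_z}$ is invertible, and let $\epsilon(z)=\pm1$ be the sign of the Jacobian.

Let $\Omega\subset\mathbb R^N$ be the open set, of full measure, over which all points are regular. The fibre cardinality $\nu(x)$ is finite and locally constant on $\Omega$.

**Degrees.** Let $U\subset \mathbb R^N$ be open and connected, and let $V'$ be open and closed in $V\cap\operatorname{Log}^{-1}U$. Since the current $[V]$ is closed, the sum of the signs of the points of $V'$ over $x\in U\cap\Omega$ is independent of $x$. We call it the degree of $V'$. In particular, each $z\notin X$ has a local degree $\deg_z$.

**The defect.** We recall Mikhalkin's proof of (1). For $b$ in the unit torus $\mathbb T$, which has volume $(2\pi)^N$, put $\sigma_b(z)=b\bar z$. The fixed points of $\sigma_b$ are the solutions of $e^{2iy}=b$. Hence, for Borel $A\subset\mathbb R^N$, the area formula gives
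$$\int_A\nu\,dx=2^{-N}\int_{\mathbb T}\#\{z\in V:\sigma_bz=z,\ \operatorname{Log}z\in A\}\,db.\tag{2}$$
For almost every $b\in\mathbb T$, the set $V\cap\sigma_bV$ consists of $\alpha(V)$ transverse points. So $\mathcal A$ has finite volume, $\operatorname{Log}|_V$ has degree zero, and $\nu\ge2$ on $\mathcal A\cap\Omega$. The defect $\Delta(V)=\pi^N\alpha(V)-2\operatorname{Vol}(\mathcal A)$ is therefore a sum of two nonnegative terms:
$$\Delta(V)=\int_{\mathcal A}(\nu-2)\,dx+2^{-N}\int_{\mathbb T}\#\{z\in V\cap\sigma_bV:\sigma_bz\ne z\}\,db.\tag{3}$$

If $V_i$ are the components of $V$, then $\alpha(V)\ge\sum\alpha(V_i)$, while volume is subadditive. It therefore suffices to prove Theorems 1 and 2 for irreducible $V$ with $\operatorname{Vol}(\mathcal A)>0$. In that case the points over $\Omega$ are dense in $V$.

A *regular pair* is a pair of distinct regular points in one fibre.

**Lemma 4.** *Let $V$ be irreducible and extremal.*

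1. *If $z\neq w$ are isolated points of one fibre with nonzero local degrees, then the fibre is $\{z,w\}$ and $\deg_z=-\deg_w=\pm1$. This applies to regular pairs.*
2. *If $z\ne w$ lie in one fibre and $w\notin X$, then $\deg_w=-\epsilon(z_1)$ for every regular pair $(z_1,w_1)$ close enough to $(z,w)$.*
3. *If $b\in\mathbb T$ and $z$ is an isolated point of $V\cap\sigma_bV$, smooth on both varieties, then $\sigma_bz=z$. In particular, $T_z\cap\overline{T_w}\ne0$ for distinct smooth points $z,w$ of one fibre.*

*Proof.* Both terms of (3) vanish, so every nonempty fibre over $\Omega$ has two points, of opposite signs. In (1), each nearby fibre over $\Omega$ has a point near $z$ and a point near $w$. A third point of the given fibre would be a limit of points over $\Omega$, which is impossible. Part (2) follows because $w_1$ is the only point of its fibre near $w$.

For (3), consider $\delta:V\times\overline V\to\mathbb G$, $(z,z')\mapsto z/z'$. It is open at $(z,z/b)$, which is an isolated point of $\delta^{-1}(b)$. If $\sigma_bz\neq z$, then $V\cap\sigma_{b'}V$ has a non-fixed point for every $b'\in\mathbb T$ near $b$, and so $\Delta(V)>0$. For the last assertion take $b=w/\bar z$. The tangent space of $\sigma_bV$ at $z$ is then $\overline{T_w}$. ∎

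For regular pairs, the last assertion is [N3, Lemma 2.7].

## 3. Proof of Theorem 3

Nisse [N2] obtains small amoebas from towers of curves whose twisting has constant modulus on fibres. We use a large twisting that separates the points of a fibre.

Let $c\in\{i,0\}$ and $h=c+s_1+\dots+s_{n-1}$. In coordinates $(s_1,t_1,\dots,s_n,t_n)$, define $V_m$ by
$$t_1=(1-s_1)^a,\qquad t_j=1-s_j\quad(1<j<n),\qquad s_n+t_n=h^m.$$
This is a graph over an open subset of $\mathbb C^n$, so it is a smooth irreducible complete intersection. It is real if $c=0$.

To compute $V_m\cap b\overline{V_m}$ for generic $b$, solve for one pair of coordinates at a time. The first pair has $a$ solutions, and each later pair is the intersection point of two lines. Thus $\alpha(V_m)=a$.

The first $n-1$ equations define a product $P$ of curves. The amoeba $\mathcal A_0$ of the line $s+t=1$ has area $\pi^2/2$ [PR]. The amoeba of the first curve is $\mathcal A_0$ stretched by the factor $a$ in one direction. Hence $\operatorname{Vol}\mathcal A(P)=a(\pi^2/2)^{n-1}$.

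The points of a fibre of $P$ differ by conjugating some of the $s_j$. In particular these fibres are finite, and $X\subset\{h=0\}$. On such a fibre, $\operatorname{Re}h$ is constant and
$$\operatorname{Im}h=\operatorname{Im}c+\textstyle\sum_j\pm\operatorname{Im}s_j.$$
So on almost every fibre, $|h|$ takes exactly $k$ distinct values, all nonzero, where $k=2^{n-1}$ if $c=i$ and $k=2^{n-2}$ if $c=0$.

The slice of $\mathcal A(V_m)$ over the corresponding point of $\mathcal A(P)$ is the union of the $k$ sets $\mathcal A_0+m\log|h|\,(1,1)$. Since $\mathcal A_0$ has finite area, the areas of their pairwise intersections tend to zero as $m\to\infty$. By dominated convergence,
$$\operatorname{Vol}\mathcal A(V_m)\longrightarrow ka(\pi^2/2)^n.$$
The limit is $\frac12\pi^{2n}a$ for $c=i$ and $\frac14\pi^{2n}a$ for $c=0$. The matching upper bounds are (1) and Nisse's bound for real smooth complete intersections. ∎

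## 4. A phase function

The current $\operatorname{Log}_*(dy\wedge[V])$ on $\mathbb R^N$ is closed, $\mathbb R^N$-valued and of degree one. So it equals $du$ for an $\mathbb R^N$-valued distribution $u$. For plane curves, $u$ is essentially the rotated gradient of the Ronkin function used in [PR].

If $y_j$ has a continuous branch on $V\cap\operatorname{Log}^{-1}U$, with $U$ open and connected, then
$$u_j(x)=\sum_{z\in V,\ \operatorname{Log}z=x}\epsilon(z)\,y_j(z)+\text{const}\qquad(x\in U\cap\Omega),\tag{4}$$
because $d$ commutes with pushforward. By properness, (4) applies for all $j$ near any point with finite fibre. In particular, $u$ is smooth on $\Omega$ and locally constant outside $\mathcal A$.

For a primitive $\rho\in\mathbb Z^N$, choose monomial coordinates $(z_1,z')$ in which $\rho=(1,0,\dots,0)$. Primes will denote the last $N-1$ coordinates. Let $V_\rho$ be the intersection of $\{z_1=0\}$ with the closure of $V$ in $\mathbb C\times(\mathbb C^*)^{N-1}$. It has real dimension at most $N-2$. Let $Y_\rho$ be the union of the infinite fibres of $\operatorname{Log}|_{V_\rho}$. Then
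$$\dim\operatorname{Log}Y_\rho\le N-3,\qquad\dim\operatorname{Arg}Y_\rho\le N-3.\tag{5}$$
The first bound is immediate. For the second, a stratum of $Y_\rho$ of dimension $N-2$ is generically open in $V_\rho$, and there $\operatorname{Log}$ and $\operatorname{Arg}$ have equal rank.

**Lemma 5.** *Let $n\ge2$, and let finitely many primitive vectors $\rho$ be given. There is a single $u_0\in\mathbb R^N$ such that, for each given $\rho$,*
$$u(\operatorname{Log}z)\to u_0 \pmod{\mathbb R\rho}$$
*whenever points $z\in V$ over $\Omega$ tend to a point of $V_\rho\setminus Y_\rho$.*

*Proof.* Fix $\rho$. By (5), the set $G=\mathbb R^{N-1}\setminus\operatorname{Log}Y_\rho$ is connected. For $\xi\in G$ and large $K$, put
$$U=\{x_1<-K,\ |x'-\xi|<1/K\}.$$
Over $U$, the variety $V$ splits into parts close to the finitely many points of $V_\rho$ over $\xi$. Each part has degree zero, since $U$ has infinite volume and $\mathcal A$ does not.

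Thus (4) applies to $y'$, and the sum in (4) tends to zero as $x_1\to-\infty$ and $x'\to\xi$. For the same reason, this same sum tends to zero when $x'$ tends to any nearby point of $G$. So the limit of $u'$ exists and is locally constant on $G$. It is therefore a constant $c_\rho$.

Since $n<N-1$, some nonzero Laurent polynomial $f_\rho(z')$ vanishes on $V$. Choose $x_0$ outside the amoeba of $\prod_\rho f_\rho$. Each line $x_0+\mathbb R\rho$ misses $\mathcal A$, and $V_\rho$ has no point over $x_0'$. Hence $c_\rho=u(x_0)$ modulo $\mathbb R\rho$. Take $u_0=u(x_0)$. ∎

## 5. Real curves on an extremal variety

In §§5–7, $V$ is irreducible and extremal, and $n\ge2$.

**A fold.** The sets $\partial\mathcal A$ and $H=V\cap\operatorname{Log}^{-1}(\partial\mathcal A)$ have dimension $N-1$. Choose $z_0\in H$ over a generic point of $\partial\mathcal A$. Near $z_0$, $V$ is smooth, and $H$ is a real analytic hypersurface mapped diffeomorphically into $\partial\mathcal A$.

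A local equation of $\partial\mathcal A$ pulls back to a function on $V$ that does not change sign. After moving $z_0$ along $H$, we therefore have real analytic coordinates in which
$$\operatorname{Log}(t,s)=(t^m,s),\qquad s\in\mathbb R^{N-1},\quad m\text{ even}.$$
On a small neighbourhood $O$ of $z_0$, put $\sigma(t,s)=(-t,s)$ and $v=y+y\circ\sigma$. Then $\sigma z=\sigma_bz$ for $b=e^{iv(z)}$.

Suppose $t\ne0$, and put $w=\sigma z$. For $\xi\in T_z$, the vector $d\sigma(\xi)$ is the unique vector of $T_w$ with the same real part as $\xi$. Hence
$$i\,dv(\xi)=\xi-\overline{d\sigma(\xi)},\qquad \ker dv=T_z\cap\overline{T_w},\qquad \operatorname{im}dv\subset T_z+\overline{T_w}.\tag{6}$$
By Lemma 4(3), $dv$ has rank at most $N-2$ on $O$.

At $z_0$ we have $dv(\partial_t)=0$, and $dv=2\,dy$ on $T_{z_0}H$. Also $dy$ has rank $N-1$ on $T_{z_0}$. It follows that $dv$ has rank exactly $N-2$ at $z_0$, and that
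$$dy(\partial_t)\notin\operatorname{im}dv.\tag{7}$$

**The curves.** After shrinking $O$, the map $v$ is a submersion onto an $(N-2)$-dimensional submanifold $B\subset\mathbb R^N$. Its level sets are $\sigma$-invariant discs that cross $H$ transversally. By (6) and continuity, their tangent planes are complex, so they are complex curves. (A similar foliation appears for real surfaces in [N3, Theorem 4.2].)

Fix $v\in B$, and put $b=e^{iv}$ and $R=T_vB$. The disc over $v$ lies in $V\cap\sigma_bV$. At its points with $t\ne0$, this intersection has a one-dimensional Zariski tangent space. So the disc lies in an irreducible $\sigma_b$-invariant algebraic curve $C=C_v\subset V$.

For $z\in C$ write $w=\sigma_bz$. Call $z$ *ordinary* if it is smooth on $C$, $V$ and $\sigma_bV$, and
$$T_z\cap\overline{T_w}=T_zC,\qquad T_z+\overline{T_w}=R_{\mathbb C}\oplus T_zC.\tag{8}$$
These conditions are constructible in $z$, because $\overline{T_w}$ is the tangent space of $\sigma_bV$ at $z$. For $O$ small, they hold at the points of the disc with $t\ne0$, by (6) and (7). So all but finitely many points of $C$ are ordinary. By real analyticity, $(z,w)$ is a regular pair for a dense set of $z\in C$.

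Let $\hat C$ be the smooth compact model of $C$. Choose a linear surjection $q:\mathbb R^N\to\mathbb R^2$ with kernel $R$, and put
$$\omega=(\omega_1,\omega_2)=q(d\log z),\qquad\gamma=[\omega_1:\omega_2]:\hat C\to\mathbb P^1.$$
At an ordinary point, (8) shows that $q(T_z)=q(T_z+\overline{T_w})$ is the line $\gamma(z)$.

**Lemma 6.** *The map $\gamma$ is nonconstant, and $\gamma^{-1}(\mathbb{RP}^1)$ is the fixed locus of $\sigma_b$ on $\hat C$.*

*Proof.* We have $\sigma_b^*\omega=\bar\omega$. So $\gamma$ is real on the fixed locus, which is nonempty because the disc crosses $H$. At a regular ordinary point, $\operatorname{Re}q(T_z)=\mathbb R^2$, so $\gamma(z)$ is not real. Thus $\gamma$ is nonconstant.

The set $\gamma^{-1}(\mathbb{RP}^1)$ has no isolated points. It therefore suffices to show that an ordinary point $z$ with $\gamma(z)$ real is fixed.

Choose real linear coordinates $\zeta_1,\dots,\zeta_N$ such that $R=\{\zeta_{N-1}=\zeta_N=0\}$ and $T_z+\overline{T_w}=\{\zeta_N=0\}$. Compose them with $\log(\delta/b)$ to get holomorphic functions on $V\times\overline V$ near $(z,z/b)$. Then $\zeta_1,\dots,\zeta_{N-1}$ and one further function $\tau$ are coordinates centred at that point. Write $\zeta_N=f(\zeta_1,\dots,\zeta_{N-1},\tau)$.

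The curve $C$ corresponds to the $\tau$-axis. Hence $f(0,\tau)=0$, and $g(\tau)=\partial f/\partial\zeta_{N-1}(0,\tau)$ is the slope of $\gamma$. In particular $g(0)=0$ and $g\not\equiv0$. By Hurwitz's theorem, for small real $r\ne0$ the function
$$\tau\mapsto f(0,\dots,0,ir,\tau)/(ir)$$
has an isolated zero that tends to $0$ with $r$. This gives isolated points $z_r\to z$ of $V\cap\sigma_{b_r}V$, with $b_r\in\mathbb T$ and $b_r\to b$. By Lemma 4(3), $\sigma_{b_r}z_r=z_r$. Hence $\sigma_bz=z$. ∎

**Punctures.** At a pole $p\in\hat C$ of $d\log z$, the residue is a positive multiple of a primitive vector $\rho$, and $C$ tends to a point $p'\in V_\rho$. Call $p$ *essential* if $\rho\notin R$. The essential punctures are exactly the poles of $\omega$.

At an essential puncture, $\gamma(p)=[q\rho]$ is real. By Lemma 6, $p$ is fixed, and so $e^{2i\operatorname{Arg}p'}=e^{iv'}$. On the open set $\{v\in B:\rho\notin T_vB\}$, the map $v\mapsto e^{iv'}$ is an immersion of an $(N-2)$-manifold. Since there are countably many $\rho$, (5) gives:
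$$\text{for almost every }v\in B,\text{ every essential puncture of }C_v\text{ has }p'\notin Y_\rho.\tag{9}$$

## 6. Proof of Theorem 2

The area computation below is of the kind used for Mikhalkin's quantum index [M2].

**Proposition 7.** *For almost every $v\in B$, the curve $C_v$ contains infinitely many points of $X$ that are not fixed by $\sigma_b$.*

*Proof.* Take $v$ as in (9), and suppose that there are only finitely many such points. Let $W\subset\hat C$ be the preimage of the open upper half-plane under $\omega_2/\omega_1$. By Lemma 6, $W$ is the interior of a compact surface whose boundary is the fixed locus.

Remove from $W$ the punctures, the non-ordinary points, and the points with $z\in X$ or $w\in X$. This removes a finite set. Let $z$ be a remaining point. Since regular pairs are dense on $C$, Lemma 4(2) gives $\deg_z=-\deg_w=\pm1$. By Lemma 4(1), the fibre is $\{z,w\}$. So (4) applies, and for regular pairs $(z_1,\sigma_bz_1)$ with $z_1\in C$ near $z$,
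$$u(\operatorname{Log}z_1)=\deg_z\big(y(z_1)-y(\sigma_bz_1)\big)+\text{const}=2\deg_z\,y(z_1)+\text{const}.$$

Take $u_0$ from Lemma 5, applied to the directions of the essential punctures. Put
$$\Phi=(\Phi_1,\Phi_2)=q(u\circ\operatorname{Log}-u_0).$$
We have shown that $\Phi$ extends to a single-valued smooth function on $W$ minus a finite set, with $d\Phi=\pm2\operatorname{Im}\omega$ and locally constant sign. It therefore extends smoothly to the closure of $W$ minus the essential punctures. It is constant on each boundary arc, since $\operatorname{Im}\omega$ vanishes along the fixed locus.

Consider an essential puncture, with local parameter $\tau$. Choose the basis of $\mathbb R^2$ so that $q\rho=(1,0)$. Then $\omega_2$ is holomorphic at the puncture, and $\Phi_2\to0$ by (9) and Lemma 5. The form $\omega_1$ has a simple pole with real residue. Hence
$$\Phi_1=O(1),\qquad d\Phi_1=O(|\tau|^{-1}),\qquad\Phi_2=O(|\tau|),\qquad d\Phi_2=O(1).$$
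So the integral of $\Phi_1d\Phi_2-\Phi_2d\Phi_1$ over a shrinking half-circle tends to zero. This conclusion does not depend on the basis.

Stokes' theorem now gives $\int_Wd\Phi_1\wedge d\Phi_2=0$. But
$$d\Phi_1\wedge d\Phi_2=-4\operatorname{Im}(\omega_2/\omega_1)\,\operatorname{Re}\omega_1\wedge\operatorname{Im}\omega_1$$
is negative almost everywhere on $W$. This is a contradiction. ∎

*Proof of Theorem 2.* If $V$ is irreducible and extremal, the Zariski closure of $X$ contains almost every $C_v$. It therefore contains $O$, and equals $V$. This proves the first assertion.

For the second, suppose that the fibre over some $x$ is infinite. It contains an analytic semialgebraic arc, whose Zariski closure is a curve in $V$ invariant under $z\mapsto e^{2x}/\bar z$. This curve has two punctures with opposite residues $\pm\rho\ne0$.

Put $\rho_0=0$. The two limit points in $\mathbb P^{2n}$ have nonzero coordinates only where $\rho_j$ is minimal, respectively maximal. These are disjoint subsets of the $2n+1$ indices. So one of the two points has at least $n+1$ vanishing coordinates. ∎

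## 7. There are no extremal surfaces

Now let $n=2$. We derive a contradiction from Proposition 7.

### 7.1. A manifold of pairs

Consider the pairs $(z,w)$ of distinct smooth points in one fibre. Put
$$\Pi=T_z+\overline{T_w},\qquad R=\Pi\cap\mathbb R^4,$$
and, locally, $v=y(z)+y(w)$. Impose the conditions
$$\dim_{\mathbb C}\Pi=3,\qquad\Pi\ne\overline\Pi,\qquad T_z\cap\overline{T_w}\not\subset R_{\mathbb C}.$$
They are symmetric in $z$ and $w$, and they are open by Lemma 4(3).

Since $\operatorname{Re}\Pi=\mathbb R^4$, the pairs satisfying these conditions form a real analytic $4$-manifold. As in (6), $dv$ has kernel isomorphic to $T_z\cap\overline{T_w}$ and image $R$. So $v$ maps this manifold locally onto a surface $S\subset\mathbb R^4$ with tangent planes $R$. Call the local level sets of $v$ *leaves*. Each leaf projects to a complex curve in $V$, and $R$ is constant along it.

Let $Z$ be the set of these pairs that are limits of regular pairs on their own leaf. It is semialgebraic, and it is open by real analyticity. Put
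$$D=\{(z,w)\in Z:z\in X\}.$$
By (8) and Lemma 6, $Z$ contains $(z,\sigma_bz)$ for every ordinary non-fixed $z\in C_v$. By Proposition 7, the semialgebraic map $e^{iv}:D\to\mathbb T$ therefore has infinite preimages over a set of dimension at least $2$. So $\dim D\ge3$. Regular pairs are dense in $Z$, so $\dim D=3$.

For $(z,w)\in Z$, let $q$ again denote a projection with kernel $R$. Then $q(T_z)$ is a non-real line. So $k(z)=T_z\cap R_{\mathbb C}$ is a line, and it varies holomorphically along the leaf. Define $k(w)$ in the same way.

Let $\xi$ span $T_z\cap\overline{T_w}$ and let $\kappa$ span $k(z)$. Up to a constant factor, the Jacobian of $\operatorname{Log}$ at $z$ in this basis is
$$\det(\operatorname{Re}q\xi,\operatorname{Im}q\xi)\cdot\det{}_R(\operatorname{Re}\kappa,\operatorname{Im}\kappa).$$
The first factor is nonzero. Thus $z$ is regular exactly when $k(z)$ is not real.

Let $(z,w)\in D$. Then $k(z)$ is real. The function $k$ is nonconstant on the leaf, because the leaf contains regular pairs. By the open mapping theorem, both signs $\epsilon(z_1)$ occur among regular pairs arbitrarily close to $(z,w)$. By Lemma 4(2), $w\in X$. So $k(w)$ is also real, and nonconstant along the leaf. Moreover $k(z)\ne k(w)$, since $T_z\cap\overline{T_w}\not\subset R_{\mathbb C}$.

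The kernel of $dx$ on $T_z$ is the real line $k(z)\cap i\mathbb R^4$. Since $z\in X$, the fibre is therefore a smooth analytic arc near $z$, along which $y$ moves in the direction $k(z)$. The same holds at $w$. Hence the level sets of $x|_D$ are locally products of two arcs, and $x|_D$ has rank one at a generic point.

Near such a point, $D$ is a box with analytic coordinates $(s,\tau,\theta)$ in which $x=x(s)$, $z=z(s,\tau)$ and $w=w(s,\theta)$. Write
$$y(z)=f(s,\tau),\qquad y(w)=g(s,\theta),\qquad v=f+g.$$
In the rest of this section a dot denotes $\partial_s$, and a prime denotes $\partial_\tau$ or $\partial_\theta$. The vectors $f'$ and $g'$ span $R$, so
$$(\dot f+\dot g)\wedge f'\wedge g'=0.\tag{10}$$
Since $k(z)$ and $k(w)$ are nonconstant along leaves, we also have:

$(*)$ *For fixed $v$, neither the direction of $f'$ nor that of $g'$ is constant on any interval of values of $s$.*

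Thus $S$ is a translation surface in infinitely many ways. Such surfaces were studied by Sophus Lie, and the conic that appears below goes back to his work. We prove what we need directly.

### 7.2. The contradiction

For fixed $s$, the Zariski closure of the arc $z(s,\cdot)$ is an irreducible algebraic curve $\Gamma_s$. On the arc,
$$d\log z=if'\,d\tau.\tag{11}$$
The span $E_s$ of the vectors $f'(s,\cdot)$ equals the real span of the residues of $d\log z$ on $\Gamma_s$. Indeed, a linear form that kills $f'$ kills $d\log z$ on $\Gamma_s$. Conversely, an integral form that kills the residues gives a monomial with no zeros or poles, which is constant. So $E_s$ is a rational subspace.

Let $E$ be the span of all the planes $R$ on the box. Suppose that $E_s\ne E$ for uncountably many $s$. Then one proper rational subspace of $E$ occurs uncountably often, and by analyticity it contains every $f'$. By $(*)$ it contains every $R$, which is absurd.

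Thus $E$ is rational, and for all but countably many $s$ the vectors $f'(s,\cdot)$ span $E$. The same holds for $g'$. There are three cases.

**Case $\dim E=2$.** Then $R=E$, and $q(v)$ is constant, on an open subset of $Z$. We may take $q$ to be the differential of a homomorphism $Q:\mathbb G\to(\mathbb C^*)^2$ with connected kernel. Since $q(T_z)$ is a line on an open subset of $V$, the level sets of $Q|_V$ are curves in cosets of the two-dimensional torus $\ker Q$.

Let $(z,w)$ be a regular pair in this open subset of $Z$. The amoeba map of the level curve through $z$ has degree zero and is regular at $z$. So this curve contains a second point of the fibre of $z$, which must be $w$. Hence $Q(z)=Q(w)$, and $2q(y(z))\equiv q(v)$ modulo $2\pi$. Thus $q(y)$ is constant on an open subset of $V$, contradicting the regularity of $z$.

**Case $\dim E=4$.** The second fundamental form $\operatorname{Sym}^2R\to\mathbb R^4/R$ of $S$ kills the product $f'\cdot g'$, because $\partial_\tau\partial_\theta v=0$. By $(*)$, at fixed $v$ these products span a space of dimension at least two. So the form has rank at most one, which means
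$$f'\wedge f''\wedge g'\wedge g''=0.$$
Fix generic $s$ and $\theta$, so that $g'\wedge g''\ne0$. Then $f'(s,\cdot)$ stays in one line modulo $\langle g',g''\rangle$. This contradicts $E_s=E$.

**Case $\dim E=3$.** We may subtract any function of $s$ from $f$ and add it to $g$. In this way we arrange that $\dot f,\dot g\in E\cong\mathbb R^3$. Equation (10) becomes
$$\langle\dot f\times f',g'\rangle=\langle\dot g\times g',f'\rangle.\tag{12}$$
Evaluate this at three values of $\theta$ for which the vectors $g'$ form a basis. On an interval of values of $s$, we obtain
$$\dot f\times f'=M(s)f'\tag{13}$$
for a real analytic matrix $M(s)$. The skew part of $M$ is the cross product with a vector $c(s)$. Subtracting $\int c\,ds$ from $f$ and adding it to $g$ makes $M$ symmetric.

Suppose that $M\equiv0$. Then $\dot f=Af'$ for a function $A(s,\tau)$, and (12) gives $\dot g=\tilde Ag'$. The vector field $\partial_s-A\partial_\tau-\tilde A\partial_\theta$ preserves both $v$ and the direction of $f'$. This contradicts $(*)$.

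So we can fix $s$ with $M(s)\neq0$ and $E_s=E$. By (13), $\langle Mf',f'\rangle=0$. Since $f'$ is analytic and spans $E$, the matrix $M$ is nondegenerate. Thus the directions of $f'$ lie on a smooth real conic.

The vector $Mf'$ is orthogonal to $f'$ and $f''$, so $f'\times f''=\lambda Mf'$ for a function $\lambda$. Differentiate (13) in $\tau$ and pair the result with $f''$. Then use the $s$-derivative of $\langle Mf',f'\rangle=0$. This gives
$$\langle Mf'',f''\rangle=\langle\dot f',f'\times f''\rangle=\lambda\langle\dot f',Mf'\rangle=-\tfrac\lambda2\langle\dot Mf',f'\rangle.\tag{14}$$

Let $\kappa$ be a real quadratic parametrisation of the conic. Change the parameter $\tau$ on a subinterval so that $f'=\varphi(\tau)\kappa(\tau)$ at the chosen $s$. We have $\kappa\times\kappa'=c_1M\kappa$ for a real rational function $c_1$. The polynomial $c_2=\langle M\kappa',\kappa'\rangle$ is nonzero, because $M$ has no isotropic plane. Now $\lambda=c_1\varphi$, and (14) becomes
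$$\varphi\,c_1\langle\dot M\kappa,\kappa\rangle=-2c_2.$$
So $\varphi$ is a real rational function.

The parameter $\tau$ is a rational function of the tangent direction, so it extends meromorphically to the smooth compact model of $\Gamma_s$. By (11), on this whole curve
$$d\log z=i\,\varphi(\tau)\kappa(\tau)\,d\tau.$$
At a puncture $p$, the left side has a nonzero real residue. The tangent direction at $p$ is the direction of this residue, so $\tau(p)\in\mathbb{RP}^1$. But a real rational form has real residue at a real point. Hence the right side has purely imaginary residue at $p$, a contradiction.

All three cases are impossible, so no surface is extremal. ∎

## 8. Proof of Theorem 1

By Bézout's theorem, $\alpha(V)\le d^2$. If the theorem fails, there are therefore irreducible surfaces $V_i$ of degree at most $d$ with $\alpha(V_i)\ge1$ and $\Delta(V_i)\to0$. All constants below depend only on $d$.

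**The volume does not disperse.** For each $j$, the image of $V_i\times\overline{V_i}$ under $(z,z')\mapsto(b,z_j)=(z/z',z_j)$ lies in a hypersurface of bounded degree. Write its equation as
$$\textstyle\sum_ka_k(b)z_j^k=0.$$
Let $\|\cdot\|$ be the supremum norm on $\mathbb T$. Polynomials of bounded degree and norm one form a compact set, and each has a null zero set in $\mathbb T$. So there is a constant $\varepsilon>0$ such that all the inequalities $|a_k(b)|\ge\varepsilon\|a_k\|$, for all $j$ and $k$, hold simultaneously on at least half of $\mathbb T$.

Let $b$ lie in this set and let $z\in V_i\cap\sigma_bV_i$. The two largest terms of the equation have comparable moduli. So $\log|z_j|$ is within bounded distance of one of the numbers
$$\frac{\log\|a_k\|-\log\|a_l\|}{l-k},\qquad k\ne l,\quad a_k,a_l\not\equiv0.$$
Thus all these points $z$ lie over a bounded number of unit cubes.

Both terms of (3) tend to zero. The second term, together with (2), shows that the integral of $\nu$ over one of these cubes is bounded below. The first term then shows that, for large $i$, this cube meets $\mathcal A(V_i)$ in volume at least a constant $c>0$. After translating $V_i$, we may assume that the cube is $[0,1]^4$.

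**Passing to a limit.** By compactness of Chow varieties, a subsequence of the projective closures converges to a cycle, both as currents and in support. The amoeba of the limit contains $\limsup\,(\mathcal A(V_i)\cap[0,1]^4)$, which has measure at least $c$. So some component $V_\infty$ of the limit has an amoeba of positive volume. By §7, $\Delta(V_\infty)>0$.

By (3), at least one of the following holds:

- Some fibre of $V_\infty$, over a point $x$, contains four regular points.
- For some $b\in\mathbb T$, the intersection $V_\infty\cap\sigma_bV_\infty$ has a transverse point $z$ with $\sigma_bz\ne z$.

Choosing $x$ or $b$ generically, we may assume that the points involved lie on no other component of the limit. The corresponding local degrees, of $\operatorname{Log}$ in the first case and of $\delta$ in the second, are nonzero. They are preserved under convergence of cycles.

So for large $i$, either $V_i$ has $\nu\ge4$ almost everywhere on a fixed neighbourhood of $x$, or $V_i\cap\sigma_{b'}V_i$ has a non-fixed point for all $b'$ in a fixed neighbourhood of $b$ in $\mathbb T$. In both cases (3) gives $\liminf\Delta(V_i)>0$, a contradiction. ∎
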